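# Perfect circulation of excitations in a dipolar ring of Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A drive with a winding phase gives a preferred direction to the motion of excitations in a Rydberg ring, but the resulting flow is only partial. Here we show that pulsing such a drive makes the circulation perfect, with all dipolar couplings retained. Instantaneous phase windings move an excitation from site to site with unit fidelity in a ring of any size $N$, and the shortest possible step takes a time of order $N^3$. For even $N$, one additional staggered phase makes the step time independent of $N$, and it can approach a value within a factor $\pi$ of the speed limit. This second protocol carries a quantized current, whereas translation-invariant circulation carries none. It also transports arbitrary patterns of excitations, with local errors that are bounded uniformly in $N$ at finite Rabi frequency and dephasing.

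## I. Introduction

Resonant dipole-dipole exchange lets an excitation hop coherently between Rydberg atoms held in optical tweezers [1,2]. Steering this motion around a closed circuit is a basic task for atomtronics [3] and for routing quantum information. On three sites, a synthetic flux is enough, as observed with superconducting qubits [4] and Rydberg atoms [5].

Perciavalle *et al.* [6] extended the idea to larger Rydberg rings through a continuous Rabi drive with a winding phase. Their simulations show a directional flow. However, the drive also creates and destroys excitations, so the flow is intermittent, fades, or involves only part of the excitation.

Perfect circulation on $N$ sites has since been obtained by redesigning the couplings. Lu *et al.* [7] add an auxiliary node and tailored long-range hoppings. Guo *et al.* [8] derive the static Hamiltonian that circulates an excitation on any ring, and work out physical realizations for $N=3$. Their hoppings are complex and decay as the inverse distance, while those of a Rydberg ring are real and decay as its cube.

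In this work, we obtain perfect circulation with the native couplings of the ring and give explicit pulse sequences for every $N$. We determine the minimal time up to constant factors. We also find that the circulation of Ref. [8] has zero net current, and construct one whose current is quantized.

Several ingredients come from earlier work. Phase gradients and local phase pulses have been used to reshape spin couplings at the level of the average Hamiltonian [9–12]. Alternating swaps are a known way to build helical Floquet channels [13], and global pulses give perfect transport in nearest-neighbor Ising chains [14]. What we add is an exact treatment of the full dipolar ring, with no high-frequency expansion and with lower bounds on the time.

Section II introduces the model and an exact method to program the dispersion. Section III presents the circulation protocols, Sec. IV their currents, and Sec. V our conclusions. The longer proofs are in the Appendices. All results are analytical.

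## II. Model & Methods

### A. Model

We consider $N\ge3$ atoms, labeled by $j\in\mathbb Z_N$, on a ring of radius $R$. With $\hbar=1$,

$$
\mathcal H(t)=\sum_{j<j'}J_{j'-j}\big(\sigma_j^+\sigma_{j'}^-+{\rm H.c.}\big)+\frac{\Omega(t)}2\sum_j\big(e^{i\phi_j(t)}\sigma_j^++{\rm H.c.}\big),\tag{1}
$$

$$
J_r=\frac{J_D}{\sin^3(\pi r/N)},\qquad r=1,\dots,N-1 .\tag{2}
$$

Here $J_D=2C_3/(2R)^3>0$ is the coupling across a diameter, and $J\equiv J_1$ is the nearest-neighbor coupling. The resonant model of Ref. [6] has constant $\Omega$ and $\phi_j=\theta j$. For $d=\min(r,N-r)$, the inequalities $2d/N\le\sin(\pi d/N)\le d\sin(\pi/N)$ give

$$
J/d^3\le J_r\le(\pi/2)^3J/d^3 .\tag{3}
$$

We apply the drive in pairs of $\pi$ pulses, the first with $\phi_j=0$ and the second with a pattern $\phi_j$. A pair maps $|\!\downarrow_j\rangle\to-e^{-i\phi_j}|\!\downarrow_j\rangle$ and $|\!\uparrow_j\rangle\to-e^{i\phi_j}|\!\uparrow_j\rangle$. Up to a global phase, it is therefore the *kick* $\exp(2i\sum_j\phi_jn_j)$, where $n_j=(1+\sigma_j^z)/2$. Kicks conserve the number of excitations. We treat them as instantaneous except in Sec. III D.

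Let $|j\rangle$ be the state with a single excitation at site $j$. Our two basic kicks are a winding and, for even $N$, a staggered phase:

$$
X|j\rangle=e^{2\pi ij/N}|j\rangle,\qquad 
S|j\rangle=\begin{cases}|j\rangle,& j\text{ even},\\ i|j\rangle,& j\text{ odd}.\end{cases}\tag{4}
$$

Appendix A describes the corresponding beams.

### B. Methods

With one excitation, the free Hamiltonian is $h=\sum_{r=1}^{N-1}J_rT^r$, where $T|j\rangle=|j+1\rangle$. We write $T=e^{-iK}$. The momentum $K$ has eigenstates $|k\rangle=N^{-1/2}\sum_je^{ikj}|j\rangle$, with $k\in2\pi\mathbb Z_N/N$.

Free evolution between kicks $D^\dagger$ and $D$ is generated by $DhD^\dagger$. We call this evolution *in the frame $D$*. In the frame $X^\ell$ the generator is

$$
h_\ell=\sum_{r=1}^{N-1}J_r\,e^{ir\theta_\ell}\,T^r,\qquad\theta_\ell=2\pi\ell/N .\tag{5}
$$

All the $h_\ell$ commute, and none of the $J_r$ vanishes. These two facts allow us to program any dispersion exactly.

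Let $f(k)=\sum_{r=0}^{N-1}f_re^{-irk}$ be real on the allowed momenta. Choose $t\ge\sum_{r\ne0}|f_r|/J_r$, and spend in the frame $X^\ell$ the time

$$
\tau_\ell=\frac1N\Big[t+\sum_{r=1}^{N-1}\frac{f_r}{J_r}e^{-ir\theta_\ell}\Big].\tag{6}
$$

These times are real because $f_{N-r}=f_r^*$ and $J_{N-r}=J_r$. They are nonnegative and add up to $t$. Since $\sum_\ell\tau_\ell e^{ir\theta_\ell}=f_r/J_r$ for $r\neq0$, we obtain

$$
\prod_{\ell=0}^{N-1}e^{-i\tau_\ell h_\ell}=e^{if_0}\,e^{-if(K)}\tag{7}
$$

for any order of the factors. We call this sequence a *block*.

Smooth dispersions take little time. If $f(k)=\sum_{p\in\mathbb Z}\hat f_pe^{-ipk}$ for all real $k$, then $f_r=\sum_{p\equiv r}\hat f_p$, with congruence modulo $N$. By Eq. (3), any duration

$$
t\ge\mathcal C(f)/J,\qquad\mathcal C(f)=\sum_p|p|^3|\hat f_p|,\tag{8}
$$

is then admissible, whatever the value of $N$.

## III. Excitation dynamics

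### A. Circulation by windings alone

We first take $f(2\pi m/N)=2\pi m/N$ for $m=0,\dots,N-1$, which is the equidistant spectrum of Ref. [8]. Then $e^{-if(K)}=T$ and $f_r=2\pi/[N(e^{2\pi ir/N}-1)]$ for $r\neq0$. Hence $\sum_{r\ne0}|f_r|/J_r=\pi/(2J_D)$, and with this duration Eq. (6) becomes

$$
\tau_\ell=\frac{\pi}{N^2J_D}\sum_{r=1}^{N-1}\sin^2\!\frac{\pi r}{N}\,\Big[1-\sin\frac{\pi r(2\ell+1)}N\Big].\tag{9}
$$

Repeating the block moves the excitation along $1\to2\to\dots\to N\to1$ with unit probability.

The case $N=3$ is a simple check. The times are $\tau_\ell=\frac{2\pi}{9\sqrt3J}(2-\sqrt3,\,2,\,2+\sqrt3)$, and $h_\ell=3J|\theta_\ell\rangle\langle\theta_\ell|-J$. The phases $3J\tau_\ell$ increase in steps of $2\pi/3$, as required.

No other sequence of windings is much faster. *For every $N\ge3$, the minimal time $t_{\min}$ in which kicks $X^\ell$ can move a localized excitation exactly to the next site obeys*

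$$
\frac1{3J_D}\le t_{\min}\le\frac{\pi}{2J_D},\qquad\frac1{J_D}\simeq\frac{N^3}{\pi^3J}.\tag{10}
$$

The lower bound, proved in Appendix B, holds for any number of kicks and any destination other than the starting site. The weakest coupling in the ring thus sets the pace.

### B. Circulation at a size-independent rate

For even $N$, the staggered kick removes this slowdown. For $\eta=0,1$, define

$$
A_\eta=\sum_{j\equiv\eta\ ({\rm mod}\ 2)}\big(|j+1\rangle\langle j|+{\rm H.c.}\big).
$$

Since $A_\eta^2=1$, the operator $e^{-i\pi A_\eta/2}=-iA_\eta$ swaps the two sites of every second bond. Alternating $\eta=0$ and $\eta=1$ carries an excitation from an even site forward around the ring. Exchanging the order reverses its direction.

To realize these swaps, we use the sublattice states $|e,k\rangle$ and $|o,k\rangle$, equal to $(|k\rangle\pm|k+\pi\rangle)/\sqrt2$. Let $\mu^{x,y,z}$ be the Pauli matrices in this basis. For any $f$ with $f(k+\pi)=-f(k)$,

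$$
f(K)=f(k)\mu^x,\qquad Sf(K)S^\dagger=f(k)\mu^y,\qquad 
A_\eta=\cos k\,\mu^x-(-1)^\eta\sin k\,\mu^y .\tag{11}
$$

Blocks in the frames $X^\ell$ and $SX^\ell$ therefore give rotations about two orthogonal axes, by angles that depend on $k$.

Fix an integer $\nu\ge2$, set $\chi=\pi/(2\nu)$, and define

$$
\alpha(k)=\arctan(\tan\chi\cos k),\qquad\beta(k)=\arcsin(\sin\chi\sin k).\tag{12}
$$

Both functions change sign under $k\to k+\pi$. They satisfy $\cos\beta\cos\alpha=\cos\chi$ and $\cos\beta\sin\alpha=\sin\chi\cos k$. Because $\mu^x$ and $\mu^y$ anticommute,

$$
e^{-i\alpha\mu^x/2}e^{\pm i\beta\mu^y}e^{-i\alpha\mu^x/2}
=\cos\beta\,e^{-i\alpha\mu^x}\pm i\sin\beta\,\mu^y
=\cos\chi-i\sin\chi\,(\cos k\,\mu^x\mp\sin k\,\mu^y).
$$

By Eq. (11), this is the exact operator identity

$$
e^{-i\alpha(K)/2}\;S\,e^{i(-1)^\eta\beta(K)}S^\dagger\;e^{-i\alpha(K)/2}=e^{-i\chi A_\eta}.\tag{13}
$$

We call these three blocks a *cycle*. A *step* consists of $\nu$ cycles and equals $-iA_\eta$.

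The step is divided into cycles because Eq. (12) is singular at $\chi=\pi/2$. For $\chi\le\pi/4$ the angles are analytic, and Appendix C shows that

$$
\mathcal C(\alpha),\ \mathcal C(\beta)\le w\equiv\tan\chi\,(1+2\tan^2\chi).\tag{14}
$$

A cycle can thus be run in a time $2w/J$, which gives our central result. *For every even $N\geq4$ and every $\nu\ge2$, the global kicks $X^\ell$ and $S^{\pm1}$ realize the step $-iA_\eta$ exactly, with all dipolar couplings present, in the time*

$$
t_\nu=\frac{2\nu}{J}\tan\frac{\pi}{2\nu}\Big(1+2\tan^2\frac{\pi}{2\nu}\Big).\tag{15}
$$

In particular, $t_2=12/J$, $t_3\simeq5.8/J$, and $t_\nu\to\pi/J$ for large $\nu$.

The sequence depends only on the parity of the occupied site, so any superposition on one sublattice is translated rigidly. The state without excitations is stationary, so the moving excitation can also carry a qubit.

Odd rings have no staggered pattern, but they too admit a size-independent rate. *For every $N\ge3$, windings and at most two single-site sign flips move an excitation exactly to the next site in a time no longer than $9/(2J)$* (Appendix D). In this protocol the sign flips must follow the excitation.

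### C. Excitation velocity

These rates are optimal up to a constant. Allow arbitrary kicks and time-dependent on-site energies, and let $\psi_j$ be the amplitude on the starting site. Neither control changes $|\psi_j|$ directly. The Cauchy–Schwarz inequality then gives a bound of Mandelstam–Tamm type,

$$
\Big|\frac{d|\psi_j|}{dt}\Big|\le\Big(\sum_rJ_r^2\Big)^{1/2}\sqrt{1-|\psi_j|^2}.
$$

Emptying the site therefore takes at least $\frac\pi2(\sum_rJ_r^2)^{-1/2}$.

For $N\ge4$ we have $J_2=J/[2\cos(\pi/N)]^3\le J/\sqrt8$. Together with Eq. (3), this gives

$$
\sum_rJ_r^2\le2J^2\Big[1+\frac18+\Big(\frac\pi2\Big)^6\sum_{d\ge3}d^{-6}\Big]<2.31\,J^2 ,
$$

and the same bound holds trivially for $N=3$. Since $2.31<\pi^2/4$, *every perfect step made with on-site controls takes longer than $1/J$.* At large $\nu$, Eq. (15) is within a factor $\pi$ of this limit.

### D. Many excitations, finite pulses and dephasing

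The exact protocol assumes one excitation, instantaneous kicks and $N$ different windings. All three assumptions can be relaxed at the cost of a controlled error.

Let $N$ be even, and use only $M\ge3$ windings, where $M$ divides $N$. Give the pulses a finite Rabi frequency $\Omega$, with the interactions always on. Include also the dephasing of Ref. [6],

$$
\dot\rho=-i[\mathcal H,\rho]+\gamma\sum_j(\sigma_j^z\rho\sigma_j^z-\rho).
$$

The sequence of Appendix E uses at most $\nu(4M+1)$ kicks per step. *For every initial many-body state and every $j\equiv\eta\pmod 2$, one step satisfies*

$$
\big|\langle n_{j+1}\rangle_{\rm after}-\langle n_j\rangle_{\rm before}\big|
\le C_0\Big(\frac1{\nu^2}+\frac1{M^3}+\frac{\nu MJ}{\Omega}+\frac\gamma J\Big),\tag{16}
$$

*where $C_0$ is an absolute constant. The same holds with $j$ and $j+1$ exchanged.*

The errors of successive steps add at most linearly. Any pattern of up to $N/2$ excitations on one sublattice therefore circulates, with a local error per step that depends neither on the filling nor on $N$.

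## IV. Time-averaged current

We now return to one excitation and ideal kicks. The ring-averaged current is $\mathcal I=V/N$, where

$$
V=-i\sum_{0<|r|<N/2}rJ_{|r|}T^r\tag{17}
$$

is the velocity operator. It weights each hop by the signed number of bonds crossed along the shorter arc, and antipodal hops count as zero. The terms $r=\pm1$ give the nearest-neighbor current studied in Ref. [6]. We denote the displacement accumulated during one step by $Q=\int\langle V\rangle dt$.

Perfect circulation does not imply a current. In any winding frame, each term of $V$ is a multiple of some $T^r$. It commutes with the evolution, and $\langle j|T^r|j\rangle=0$. Hence *for a localized initial state, the ring-averaged current of every hopping range vanishes at all times.* The argument applies to every translation-invariant hopping Hamiltonian, including that of Ref. [8] and the three-site ring with flux. In those cases the forward transfer is exactly balanced by a backflow around the ring.

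The protocol of Sec. III B behaves differently. Within a block, $V$ commutes with the evolution. By Eq. (6), its time integral is $\tilde f'(k)\mu^x$, or $\tilde f'(k)\mu^y$ in the staggered frames, where

$$
\tilde f'(k)=-i\sum_{|r|<N/2}rf_re^{-irk}.
$$

On the allowed momenta, $\tilde f'$ differs from the derivative $f'$ only through harmonics with $|p|\ge N/2$. Therefore $|\tilde f'-f'|\le2\sum_{|p|\ge N/2}|p||\hat f_p|$. By Eq. (C1), this is at most $4q^{N/2}/(1-q^2)$ for $f=\alpha$ or $\beta$, where $q=\tan(\pi/4\nu)$.

Replace each $\tilde f'$ by $f'$. The product rule then turns the sum over blocks into $iU^\dagger\partial_kU$, where $U(k)=-iA_\eta(k)$ is the full step. From Eq. (11),

$$
iU^\dagger\partial_kU=(-1)^\eta\mu^z .
$$

This equals $+1$ on the sublattice that moves forward. Each cycle contains one $\beta$ block and two $\alpha/2$ blocks, so adding the errors gives

$$
\bar{\mathcal I}=\frac{Q}{Nt_\nu},\qquad|Q-1|\le\frac{8\nu\,q^{N/2}}{1-q^2}.\tag{18}
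$$

*The current is quantized to one excitation per lap, up to corrections exponentially small in $N$.*

An excitation on the other sublattice moves backward. Some counterflow is unavoidable, because $V$ is traceless: for any number-conserving protocol, $Q$ summed over all starting sites is zero.

## V. Discussion and Conclusions

We have shown that the partial flow found in Ref. [6] can be made perfect without changing the geometry or truncating the interaction. Windings alone suffice for every $N$, at an optimal step time of order $N^3/J$. Breaking translation symmetry with one further pattern reduces this time to order $1/J$. In even rings it also produces a quantized current, which translation-invariant circulation cannot carry.

The exact statements concern a single excitation and instantaneous kicks, whose number per step grows linearly with $N$. Equation (16) covers finite pulses and arbitrary fillings, but we have not optimized $C_0$, and a small error requires $\Omega\gg\nu MJ$. The lower bound in Eq. (10) applies to integer windings only. Disorder in the atomic positions is not included.

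Two questions remain open. One is the sharp speed constant for even rings, which lies between $1$ and $\pi$ in units of $1/J$. The other is whether odd rings admit an exact size-independent step without local addressing.

## Appendix A: Possible experimental realization

The kick $X^\ell$ requires $\phi_j=\pi\ell j/N$ modulo $\pi$. This pattern can be supplied by the Laguerre-Gauss Raman scheme of Ref. [6].

For odd $N$, the integer charge $\ell(N+1)/2$ suffices. For even $N$, the charge is $\ell/2$. When this is a half-integer, the phase discontinuity of the beam is placed between two atoms, where it has no effect on the kick.

Up to a uniform phase, the kick $X^\ell S^{\pm1}$ requires

$$
e^{i\phi_j}=e^{i\pi\ell j/N}\Big[\cos\frac\pi8\mp i(-1)^j\sin\frac\pi8\Big].
$$

This is a superposition of two beams whose charges differ by $N/2$. Patterned light shifts, as in Ref. [11], produce the same kicks. For $J/2\pi=1$ MHz and $\nu=3$, the free evolution lasts about $0.9\,\mu$s per step.

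## Appendix B: Minimal time with windings

Consider any sequence of winding kicks of total duration $t$. Let $\tau_\ell\ge0$ be the total time spent in the frame $X^\ell$. Up to a final kick, the evolution is $e^{-i\Phi(K)}$, with

$$
\Phi(k)=\sum_{r=1}^{N-1}J_rc_re^{-irk},\qquad c_r=\sum_\ell\tau_\ell e^{ir\theta_\ell}.
$$

Suppose it moves an excitation by $s\not\equiv0\pmod N$ sites. By translation invariance, $e^{-i\Phi(k)}$ equals $e^{-isk}$ up to a constant phase. Writing $\Phi_m=\Phi(2\pi m/N)$, the numbers

$$
z_m=(2\Phi_m-\Phi_{m+1}-\Phi_{m-1})/2\pi
$$

are therefore integers, and their sum is zero. They are not all equal. Otherwise they would all vanish, which on a ring forces $\Phi$ to be constant and $s\equiv0$.

Passing from $\Phi$ to $z$ multiplies the $r$th Fourier mode by $(2/\pi)\sin^2(\pi r/N)$. Let $\Lambda$ be the operator that multiplies this mode by $\sin(\pi r/N)$, for $0\le r<N$. The three powers of the sine cancel those in Eq. (2), so

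$$
(\Lambda z)_m=\frac{2J_D}{\pi}(N\tau_m-t)\ge-\frac{2J_Dt}\pi .\tag{B1}
$$

We next show that $\Lambda$ obeys a maximum principle. It annihilates constants, and its kernel follows from the identity $\sum_{r=0}^{N-1}\sin(\pi rn/N)=\cot(\pi n/2N)$, valid for odd $n$. One finds

$$
(\Lambda z)_m=\sum_{d=1}^{N-1}\lambda_d(z_m-z_{m+d}),\qquad
\lambda_d=\frac1{2N}\Big[\cot\frac{\pi(2d-1)}{2N}-\cot\frac{\pi(2d+1)}{2N}\Big]>0 .
$$

In particular,

$$
\lambda_1=\lambda_{N-1}=\frac1{2N}\int_{\pi/2N}^{3\pi/2N}\frac{du}{\sin^2u}\ge\frac1{2N}\int_{\pi/2N}^{3\pi/2N}\frac{du}{u^2}=\frac2{3\pi}.
$$

Choose a site $m$ where $z$ is minimal and a neighbor has a larger value. Every term in $(\Lambda z)_m$ is nonpositive. Since $z$ is integer-valued, the term from that neighbor is at most $-\lambda_1$. Thus $(\Lambda z)_m\le-2/(3\pi)$, and Eq. (B1) gives $t\ge1/(3J_D)$.

## Appendix C: Harmonics of the rotation angles

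Let $q=\tan(\chi/2)$, so that $\tan\chi=2q/(1-q^2)$ and $\sin\chi=2q/(1+q^2)$. We claim that $\alpha$ and $\beta$ contain only odd harmonics, with

$$
|\hat\alpha_p|,\ |\hat\beta_p|\le q^{|p|}/|p| .\tag{C1}
$$

For $\alpha$, expand the logarithm in $\alpha={\rm Im}\ln[(1+iqe^{ik})(1+iqe^{-ik})]$. This gives Eq. (C1) with equality for odd $p$.

For $\beta$, shift $k$ by $\pi/2$ and consider $\arcsin(\sin\chi\cos k)$. The Taylor coefficients of $\arcsin x$ are nonnegative and do not exceed those of ${\rm artanh}\,x$. Powers of $\cos k$ have nonnegative Fourier coefficients. Hence the Fourier coefficients in question are bounded by those of

$$
{\rm artanh}(\sin\chi\cos k)=2\sum_{p=1,3,\dots}\frac{q^p}{p}\cos pk ,
$$

which proves the claim. Summing over the harmonics,

$$
\mathcal C(\alpha),\ \mathcal C(\beta)\le2\sum_{p=1,3,\dots}p^2q^p=\frac{2q(1+6q^2+q^4)}{(1-q^2)^3}=w .
$$

The same expansions give $2\hat\alpha_{\pm1}=2q$ and $\sin\chi\le2|\hat\beta_{\pm1}|\le2q$. It follows that the Fourier coefficients of $\alpha-\chi\cos k$ and of $\beta-\chi\sin k$ have absolute sum $O(\chi^3)$.

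## Appendix D: Rings of any parity

For $N=3$ and $4$, Eq. (9) already takes less than $9/(2J)$. For $N\ge5$ we use amplitude amplification [15].

By Eq. (8), both $U=e^{-ix\cos K}$ and $U^\dagger$ can be realized in a time $x/J$. In terms of Bessel functions,

$$
a(x)\equiv\langle j+1|U|j\rangle=\sum_{p\equiv1\ ({\rm mod}\ N)}(-i)^p\mathcal J_p(x).
$$

The indices $p\ne1$ in this sum have distinct moduli, all at least 4. Using $\mathcal J_1(3/2)>0.539$ and $|\mathcal J_p(x)|\le(x/2)^{|p|}/|p|!$, we find

$$
|a(3/2)|>0.539-\sum_{p\ge4}\frac{(3/4)^p}{p!}>0.52 .
$$

Since $a(0)=0$, there is an $x<3/2$ with $|a|=1/2$.

Let $R_j=1-2|j\rangle\langle j|$ be the sign flip on site $j$. For this value of $x$,

$$
UR_jU^\dagger R_{j+1}U|j\rangle=(4|a|^2-1)\,U|j\rangle-2a|j+1\rangle=-2a|j+1\rangle .
$$

The transfer is perfect and lasts $3x/J<9/(2J)$.

## Appendix E: Effect of finite pulses and dephasing at any filling

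All constants implied by $O(\cdot)$ below are absolute. We may assume $\gamma\le J$ and $\nu MJ\le\Omega$, since otherwise Eq. (16) is trivial.

*The sequence.* For $f=\alpha/2$ or $\pm\beta/2$, set $t=w/(2J)=O(1/\nu J)$. Use the windings $\vartheta_m=2\pi m/M$ for the times

$$
\tau_m=\frac1M\Big[t+\sum_{0<|p|<M/2}\frac{\hat f_p}{J_{|p|}}e^{-ip\vartheta_m}\Big].
$$

These are nonnegative by Eqs. (3) and (14). A cycle consists of the block $\alpha/2$, then the block $-(-1)^\eta\beta/2$ in the staggered frames, then all these frames again in reverse order. It uses at most $4M+1$ kicks and ends in the original frame.

*The integrated hopping.* For a matrix $b$, let $|b|_1=\max_j\sum_{j'}|b_{jj'}|$. Equation (3) gives $|h|_1<10J$.

A block integrates to $\sum_rJ_rc_rT^r$, where $c_r=\sum_m\tau_me^{ir\vartheta_m}$. This reproduces the harmonics of $f$ with $|p|<M/2$ exactly, and differs from $f(K)$ in two ways:

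1. The omitted harmonics have absolute sum at most $(2/M)^3\mathcal C(f)$.
2. There are unwanted hoppings at distances $d\ge M/2$. The $c_r$ have period $M$, and their moduli sum to at most $2t$ over one period. Within each residue class modulo $M$, Eq. (3) bounds the sum of these $J_r$ by $O(J/M^3)$.

Both errors are $O(\nu^{-1}M^{-3})$ in the norm $|\cdot|_1$. By Eq. (11) and Appendix C, the hopping matrix $\bar h$ integrated over a cycle therefore satisfies

$$
|\bar h-\chi A_\eta|_1\le\delta=O(\nu^{-3}+\nu^{-1}M^{-3}).\tag{E1}
$$

*One cycle.* Write $\hat H[b]=\sum_{j\ne j'}b_{jj'}\sigma_j^+\sigma_{j'}^-$, and go to the interaction picture of the drive. In the frame $D$, the many-body Hamiltonian is $\hat H[DhD^\dagger]$. During a pulse, it is still a sum of two-site terms of norm $J_{j'-j}$.

Split the Heisenberg generator as $\mathcal L=\mathcal L_0+\mathcal L_1$. The part $\mathcal L_0$ is the Hamiltonian evolution between pulses. The part $\mathcal L_1$ contains the dephasing and the interactions during pulses.

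Acting on an operator $B$ supported on $n$ sites, $\mathcal L$ produces terms supported on at most $n+1$ sites. Their norms sum to at most $2n(10J+\gamma)\|B\|$. Integrated over a cycle, the strength of $\mathcal L_0$ is $O(1/\nu)$, and that of $\mathcal L_1$ is

$$
\epsilon=O\big(\gamma/\nu J+MJ/\Omega\big).
$$

Let $B$ have unit norm and be supported on one bond of $A_\eta$. Expand the Heisenberg map $\mathcal E$ of a cycle to second order in its Dyson series. The propagator is a contraction in operator norm, so the remainder is $O(\nu^{-3}+\epsilon)$. The first- and second-order terms containing $\mathcal L_1$ are $O(\epsilon)$.

The first-order term in $\mathcal L_0$ is $\bar{\mathcal L}B$, with $\bar{\mathcal L}=i[\hat H[\bar h],\,\cdot\,]$. Because the cycle is symmetric in time, the two time orderings contribute equally at second order, and that term is $\frac12\bar{\mathcal L}^2B$.

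Now compare with the ideal map $\mathcal E_0(B)=e^{i\chi\hat H[A_\eta]}Be^{-i\chi\hat H[A_\eta]}$. It equals its second-order Taylor polynomial up to $O(\nu^{-3})$. Using Eq. (E1),

$$
\|\mathcal E(B)-\mathcal E_0(B)\|=O(\nu^{-3}+\delta+\epsilon).\tag{E2}
$$

*One step.* The map $\mathcal E_0$ keeps $B$ on its bond and preserves its norm. We can thus apply Eq. (E2) to each term of

$$
\mathcal E^\nu-\mathcal E_0^\nu=\sum_{m=0}^{\nu-1}\mathcal E^m(\mathcal E-\mathcal E_0)\,\mathcal E_0^{\nu-1-m}.
$$

The total error is $O(\nu^{-2}+\nu\delta+\nu\epsilon)$. Finally, $\mathcal E_0^\nu$ is conjugation by a layer of iSWAP gates, which exchanges $n_j$ and $n_{j+1}$ on each bond. This proves Eq. (16).

## References

[1] A. Browaeys and T. Lahaye, Nat. Phys. **16**, 132 (2020).

[2] D. Barredo *et al.*, Phys. Rev. Lett. **114**, 113002 (2015).

[3] L. Amico *et al.*, Rev. Mod. Phys. **94**, 041001 (2022).

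[4] P. Roushan *et al.*, Nat. Phys. **13**, 146 (2017).

[5] V. Lienhard *et al.*, Phys. Rev. X **10**, 021031 (2020).

[6] F. Perciavalle, D. Rossini, T. Haug, O. Morsch, and L. Amico, *Controlled flow of excitations in a ring-shaped network of Rydberg atoms*, arXiv:2212.12490.

[7] X.-L. Lu, F.-H. Wang, J.-J. Zou, and Z.-L. Xiang, Phys. Rev. Applied **23**, 054080 (2025).

[8] C. Guo, H. Wu, Z. Zhou, A.-X. Chen, and X. Luo, *Chiral quantum transport with perfect circulation: From Floquet engineering to anyonic dynamics*, arXiv:2605.02166.

[9] D. Hayes, S. T. Flammia, and M. J. Biercuk, New J. Phys. **16**, 083027 (2014).

[10] T. E. Lee, *Floquet engineering from long-range to short-range interactions*, arXiv:1608.01326.

[11] N. Nishad, A. Keselman, T. Lahaye, A. Browaeys, and S. Tsesses, *Quantum simulation of generic spin exchange models in Floquet-engineered Rydberg atom arrays*, arXiv:2306.07041.

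[12] Z. Ding, R. Verresen, and Z. Z. Yan, *Exact quantum scars from kinetic frustration for cross-platform realizations*, arXiv:2603.11191.

[13] J. C. Budich, Y. Hu, and P. Zoller, Phys. Rev. Lett. **118**, 105302 (2017).

[14] J. Fitzsimons and J. Twamley, Phys. Rev. Lett. **97**, 090502 (2006).

[15] G. Brassard, P. Høyer, M. Mosca, and A. Tapp, Contemp. Math. **305**, 53 (2002).
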